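\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[paper=a4paper, top=2.5cm, left=2.2cm, right=2.2cm, bottom=3cm]{geometry}

\title{Nice bases and the Ricci tensor near a normal metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\g}{\mathrm{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\G}{\mathsf{G}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
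\newtheorem*{maindefn}{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Krishnan's theorem that an adapted orthonormal basis for a compact homogeneous space is stably Ricci-diagonal exactly when it is nice. The proof consists of differentiating the Ricci tensor twice at the normal metric, and needs no case distinctions. It also shows that if the Ricci tensor of diagonal metrics is diagonal to second order at this one metric, then it is diagonal for all diagonal metrics. An example shows that first order is not enough.
\end{abstract}

\maketitle

\section{Introduction}

The Einstein equation and the Ricci flow on a homogeneous space become much easier to handle when one can work with diagonal metrics only. For this, the Ricci tensors of such metrics have to be diagonal too, which may fail when the isotropy representation has equivalent summands. This article is about deciding, from the Lie brackets, when that difficulty does not arise.

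\begin{maindefn}
A basis of the tangent space at the base point of a homogeneous space is \emph{stably Ricci-diagonal} if every invariant metric whose matrix in this basis is diagonal has a Ricci tensor with the same property.
\end{maindefn}

The notion is due to Payne \cite{pa10}, who used it to study the Ricci flow on nilmanifolds. For nilpotent Lie algebras, Lauret and Will \cite{lw13} showed that it is equivalent to an algebraic condition on the basis, called being \emph{nice}. Krishnan \cite{kr21} established the corresponding equivalence for compact homogeneous spaces, and our purpose is to give a simpler proof of that result. See \cite{kps} for a later use of stably Ricci-diagonal bases in the homogeneous Ricci flow, and \cite{dg26} for recent work on the existence of nice bases.

We keep the setting of \cite{kr21} throughout. Thus $\G$ is a compact Lie group with a bi-invariant metric $Q$, and $\H$ is a closed subgroup. Their Lie algebras are $\gg$ and $\h$, and we regard $\n=\h^\perp$ as the tangent space of $\G/\H$ at $[\H]$. We fix a $Q$-orthogonal splitting $\n=\n_1\oplus\cdots\oplus\n_l$ into irreducible $\Ad(\H)$-modules. A basis $\B=\{e_\alpha\}$ of $\n$ is \emph{adapted} if it is a union of bases of the $\n_r$. Given an adapted $Q$-orthonormal basis and $X,Y\in\n$, put
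\begin{equation}\label{eq:Upsilon}
 \Upsilon_{rs}(X,Y)=\sum_{\substack{e_\alpha\in\n_r\\ e_\beta\in\n_s}} Q([e_\alpha,e_\beta],X)\,Q([e_\alpha,e_\beta],Y),\qquad 1\le r,s\le l.
\end{equation}
Note that $\Upsilon_{rs}=\Upsilon_{sr}$.

\begin{maindefn}
The basis $\B$ is \emph{nice} if $\Upsilon_{rs}(X,Y)=0$ for all $r,s$, whenever $X\in\n_i$ and $Y\in\n_j$ are elements of $\B$ and $\n_i$, $\n_j$ are equivalent modules with $i\neq j$.
\end{maindefn}

\begin{mainthm}[Krishnan \cite{kr21}]\label{mainthm:homogeneous}
For any compact homogeneous space $\G/\H$, an adapted $Q$-orthonormal basis of $\n$ is stably Ricci-diagonal if and only if it is nice.
\end{mainthm}

When $\H$ is trivial, the $\n_r$ are the lines spanned by the basis vectors, they are all equivalent, and the sum \eqref{eq:Upsilon} has a single term. Niceness then says that no bracket $[e_r,e_s]$ has two nonzero coordinates. Theorem \ref{mainthm:homogeneous} therefore contains the following statement.

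\begin{maincor}[Krishnan \cite{kr21}]\label{maincor:group}
A $Q$-orthonormal basis of the Lie algebra of a compact Lie group is stably Ricci-diagonal for left-invariant metrics if and only if each bracket of two of its elements is proportional to one of its elements.
\end{maincor}

The substance of Theorem \ref{mainthm:homogeneous} is that a stably Ricci-diagonal basis is nice. In \cite{kr21} this is shown by evaluating the Ricci tensor on nine families of test metrics and solving four linear systems, one for each position of the indices $r,s$ relative to $i,j$. We know of no other proof in the literature. In the nilpotent case, Lauret and Will \cite{lw13} expand the Ricci tensor along exponential curves of diagonal metrics and use the linear independence of distinct exponentials. In the compact case different $\Upsilon_{rs}$ can multiply the same exponential, so comparing coefficients again leads to separate cases.

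We borrow the exponential curves from \cite{lw13}, but use only their behavior at the normal metric $Q|_\n$, and we treat $(\Upsilon_{rs}(X,Y))_{r,s}$ as a single symmetric matrix. The vanishing of $\Ric(X,Y)$ to first order says that the rows of this matrix sum to zero. Once that is known, the second derivative of $\Ric(X,Y)$ is a nonzero multiple of the quadratic form of the matrix, and the theorem follows. Derivatives of the Ricci tensor at such metrics have been used before for other purposes; see \cite{lw22} for the first variation.

The article has three further sections. Section \ref{sec:homogeneous} describes the diagonal metrics and derives their off-diagonal Ricci curvature from the textbook formula, which is the only result we quote besides Schur's lemma. Theorem \ref{mainthm:homogeneous} is proved in Section \ref{sec:nice}. Section \ref{sec:example}, which is not needed for the proof, shows that the second derivative cannot be dispensed with.

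\section{Compact homogeneous spaces}\label{sec:homogeneous}

In this section we collect the standard facts about invariant metrics that we need. From now on $\B=\{e_\alpha\}$ is an adapted $Q$-orthonormal basis of $\n$, and ``diagonal'' refers to $\B$.

\subsection{Diagonal metrics}\label{subsec:diagonal}
Invariant metrics on $\G/\H$ correspond to $\Ad(\H)$-invariant inner products on $\n$. By Schur's lemma, an $\Ad(\H)$-invariant symmetric bilinear form on $\n$ is a multiple of $Q$ on each $\n_r$, and inequivalent modules are orthogonal with respect to it. Hence the diagonal invariant metrics are exactly
\begin{equation}\label{eq:metric}
 \g=x_1\,Q|_{\n_1}+\cdots+x_l\,Q|_{\n_l},\qquad x_1,\dots,x_l>0.
\end{equation}
For the same reason, the only off-diagonal entries of $\Ric_\g$ that can be nonzero are those between two distinct equivalent modules.

\subsection{The Ricci tensor}
Since $\G$ is unimodular, the polarized form of \cite[Corollary 7.38]{be87} states that, for every invariant metric $\g$ and all $X,Y\in\n$,
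\begin{equation}\label{eq:Besse}
\begin{aligned}
 \Ric_\g(X,Y)={}&\frac14\sum_{\alpha,\beta}\g([u_\alpha,u_\beta]_\n,X)\,\g([u_\alpha,u_\beta]_\n,Y)\\
 &-\frac12\sum_\alpha \g([X,u_\alpha]_\n,[Y,u_\alpha]_\n)-\frac12\tr(\ad_X\ad_Y).
\end{aligned}
\end{equation}
Here $\{u_\alpha\}$ is any $\g$-orthonormal basis of $\n$, the subscript $\n$ denotes projection along $\h$, and the trace is taken on $\gg$.

The next formula is the one used in \cite{kr21}, where it is read off from \cite[Proposition 1.14]{gz02}. We include its derivation.

\begin{proposition}\label{propn:Ric}
Let $X\in\n_i$ and $Y\in\n_j$ with $i\neq j$, and write $\Upsilon_{rs}=\Upsilon_{rs}(X,Y)$. For the metric \eqref{eq:metric},
\begin{equation}\label{eq:Ric}
 4\Ric_\g(X,Y)=\sum_{r,s}\Upsilon_{rs}\left(\frac{x_ix_j}{x_rx_s}-\frac{x_r}{x_s}-\frac{x_s}{x_r}+2\right).
\end{equation}
\end{proposition}

\begin{proof}
Take $u_\alpha=e_\alpha/\sqrt{x_r}$ for $e_\alpha\in\n_r$, and recall that $Q([X,U],W)=Q([U,W],X)$ for all $U,W\in\gg$. The two sums in \eqref{eq:Besse} are then
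\[
 \sum_{r,s}\frac{x_ix_j}{x_rx_s}\,\Upsilon_{rs}\qquad\text{and}\qquad\sum_{r,s}\frac{x_s}{x_r}\,\Upsilon_{rs}.
\]
Next, extend $\B$ to a $Q$-orthonormal basis of $\gg$. With $U,W$ running over this basis,
\[
 -\tr(\ad_X\ad_Y)=\sum_{U,W}Q([U,W],X)\,Q([U,W],Y)=\sum_{r,s}\Upsilon_{rs}.
\]
Indeed, if $U$ or $W$ is in $\h$, then $[U,W]$ lies in one of $\h,\n_1,\dots,\n_l$, so it is orthogonal to $X$ or to $Y$. Substituting in \eqref{eq:Besse} and using $\Upsilon_{rs}=\Upsilon_{sr}$ gives \eqref{eq:Ric}.
\end{proof}

\section{Niceness and stable Ricci-diagonality}\label{sec:nice}

In this section we prove Theorem \ref{mainthm:homogeneous}, beginning with the easy implication.

\begin{proposition}\label{propn:easy}
If $\B$ is nice, then it is stably Ricci-diagonal.
\end{proposition}

\begin{proof}
By Section \ref{subsec:diagonal}, we need only consider the entries of $\Ric_\g$ between distinct equivalent modules. For these, every term of \eqref{eq:Ric} is zero.
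\end{proof}

For the converse, given $v\in\R^l$, let $\g_{tv}$ be the metric \eqref{eq:metric} with $x_r=e^{tv_r}$. This is a curve of diagonal metrics which equals $Q|_\n$ at $t=0$.

\begin{theorem}\label{thm:second_order}
Let $X\in\n_i$ and $Y\in\n_j$ with $i\neq j$. If $\Ric_{\g_{tv}}(X,Y)=O(t^3)$ as $t\to0$ for every $v\in\R^l$, then $\Upsilon_{rs}(X,Y)=0$ for all $r,s$.
\end{theorem}

\begin{proof}
Write $\Upsilon_{rs}=\Upsilon_{rs}(X,Y)$ and $w=v_i+v_j$. By \eqref{eq:Ric},
\[
 F(t):=4\Ric_{\g_{tv}}(X,Y)=\sum_{r,s}\Upsilon_{rs}\Big(e^{t(w-v_r-v_s)}-2\cosh\big(t(v_r-v_s)\big)+2\Big).
\]
Since $\Upsilon$ is symmetric,
\begin{equation}\label{eq:first_order}
 F(0)=\sum_{r,s}\Upsilon_{rs},\qquad F'(0)=wF(0)-2\sum_r v_r\sum_s\Upsilon_{rs}.
\end{equation}
Both vanish for every $v$, so each row of $\Upsilon$, and hence each column, sums to zero. Consequently
\[
 0=F''(0)=\sum_{r,s}\Upsilon_{rs}\Big((w-v_r-v_s)^2-2(v_r-v_s)^2\Big)=6\sum_{r,s}\Upsilon_{rs}\,v_rv_s,
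\]
because the expression in parentheses is $6v_rv_s$ plus terms that are independent of $r$ or independent of $s$. A symmetric matrix whose quadratic form vanishes is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:homogeneous}]
One direction is Proposition \ref{propn:easy}. If $\B$ is stably Ricci-diagonal, then $\Ric_{\g_{tv}}(X,Y)=0$ for all $t$ and $v$ whenever $X$ and $Y$ lie in distinct modules. By Theorem \ref{thm:second_order}, $\B$ is nice.
\end{proof}

\begin{remark}\label{rem:second_order}
We have proved slightly more than Theorem \ref{mainthm:homogeneous}. If the off-diagonal entries of $\Ric_\g$, as functions of $(x_1,\dots,x_l)$, vanish at $(1,\dots,1)$ together with their first and second derivatives, then $\B$ is nice, and so these entries vanish identically.
\end{remark}

\section{An example}\label{sec:example}

We end by showing that Remark \ref{rem:second_order} fails if the second derivatives are left out. Let $\G=\SU(2)^4$ and let $\H$ be trivial. Write $\gg=\mathfrak{su}(2)\otimes\R^4$, so that $[a\otimes b,a'\otimes b']=[a,a']\otimes bb'$, where $bb'$ is the entrywise product. Choose a basis $a_1,a_2,a_3$ of $\mathfrak{su}(2)$ with $[a_1,a_2]=a_3$ and cyclically. For $1\le p\le4$, let $b_p\in\R^4$ have $-\frac12$ in position $p$ and $\frac12$ in the other positions. The $b_p$ are orthonormal, so $\B=\{a_k\otimes b_p\}$ is orthonormal for a bi-invariant metric $Q$. This basis is not nice, since
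\[
 [a_1\otimes b_1,a_2\otimes b_1]=\frac14\sum_{p=1}^4a_3\otimes b_p.
\]
On the other hand, $(\ad_{a_k\otimes b_p})^2=\frac14(\ad_{a_k})^2\otimes\mathrm{Id}$ is diagonal. Numbering the elements of $\B$ as $e_1,\dots,e_{12}$, we obtain, for all $r$ and all $i\neq j$,
\[
 \sum_s\Upsilon_{rs}(e_i,e_j)=-Q\big((\ad_{e_r})^2e_i,e_j\big)=0.
\]
By \eqref{eq:first_order}, $\Ric_{\g_{tv}}(e_i,e_j)=O(t^2)$ for every $v$. Thus the Ricci tensor is diagonal to first order at $Q$, although by Corollary \ref{maincor:group} the basis $\B$ is not stably Ricci-diagonal.

\begin{thebibliography}{LW22}

\bibitem[Be87]{be87}
A.~L. Besse, \emph{Einstein manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem[DG26]{dg26}
J.~Der\'e and J.~Gantois, \emph{Nice bases for Lie algebras}, arXiv:2603.16540.

\bibitem[GZ02]{gz02}
K.~Grove and W.~Ziller, \emph{Cohomogeneity one manifolds with positive Ricci curvature}, Invent. Math. \textbf{149} (2002), 619--646.

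\bibitem[Kr21]{kr21}
A.~M. Krishnan, \emph{Diagonalizing the Ricci tensor}, J. Geom. Anal. \textbf{31} (2021); arXiv:1912.12686.

\bibitem[KPS]{kps}
A.~M. Krishnan, F.~Pediconi and S.~Sbiti, \emph{Toral symmetries of collapsed ancient solutions to the homogeneous Ricci flow}, arXiv:2312.01469.

\bibitem[LW13]{lw13}
J.~Lauret and C.~Will, \emph{On the diagonalization of the Ricci flow on Lie groups}, Proc. Amer. Math. Soc. \textbf{141} (2013), 3651--3663; arXiv:1110.4003.

\bibitem[LW22]{lw22}
J.~Lauret and C.~Will, \emph{Prescribing Ricci curvature on homogeneous spaces}, J. Reine Angew. Math. \textbf{783} (2022); arXiv:2010.03643.

\bibitem[Pa10]{pa10}
T.~L. Payne, \emph{The Ricci flow for nilmanifolds}, J. Mod. Dyn. \textbf{4} (2010), 65--90.

\end{thebibliography}

\end{document}
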